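\documentclass{amsart}

\usepackage{amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hei}{\mathbb{H}}
\newcommand{\cic}{C^{\infty}_c}
\newcommand{\Lipc}{\operatorname{Lip}_c}
\newcommand{\nh}{\nabla_{H}}
\newcommand{\dg}{\,{\rm d}g}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Sharp Hardy inequalities on convex domains of stratified groups]{Sharp Hardy and Hardy--Sobolev--Maz'ya inequalities on convex domains of stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on every convex domain of a stratified group of step two the Carnot--Carath\'eodory distance to the boundary is superharmonic, and that the associated $L^p$-Hardy constant equals $((p-1)/p)^p$ for all $p>1$. For $1<p<Q$ we add a critical Sobolev term with a constant independent of the domain. A pointwise comparison transfers both results to the gauge and the Euclidean distances. This extends and strengthens theorems of Barbatis, Chatzakou and Tertikas. We also prove that the two natural generalisations are false. In step three, convex polytopes can have arbitrarily small Hardy constant. In every non-abelian stratified group there is a horizontally convex domain on which the sharp inequality fails for all large $p$.
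\end{abstract}

\maketitle

\section{Introduction}

Let $p>1$ and $c_p=((p-1)/p)^p$. On a convex domain $\Omega\subsetneq\R^n$ one has
\[
\int_\Omega|\nabla u|^p\,{\rm d}x\geq c_p\int_\Omega\frac{|u|^p}{\dist(x,\partial\Omega)^p}\,{\rm d}x,\qquad u\in\cic(\Omega),
\]
and $c_p$ cannot be increased \cite{MS97}. It suffices that the distance to the boundary be superharmonic \cite{BFT04}, which for smooth domains amounts to mean convexity \cite{LLL12}. A critical Sobolev term can be added to the right-hand side. This goes back to Maz'ya \cite{Maz11} for half-spaces, and to Filippas, Maz'ya and Tertikas \cite{FMT07} for smooth domains of finite inradius with superharmonic distance. On convex domains the additional constant can be taken independent of the domain, by Frank and Loss \cite{FL12} for $2\leq p<n$ and by Banerjee, Kijaczko and Sahu \cite{BKS26} for $1<p<2$.

On stratified groups much work has been devoted to the distance from a point; see \cite{GL90,FP21,DFFP26}. Less is known about the distance from the boundary. For convex domains of the Heisenberg group $\Hei^n$, Larson \cite{Lar16} obtained the constant $1/4$ with the weight $|\nh d_E|^2/d_E^2$, where $d_E$ is the Euclidean distance to the boundary. Ruzhansky, Sabitbek and Suragan \cite{RSS20} treated half-spaces for all $p>1$, and added a Sobolev term there when $p\geq2$. Ruszkowski \cite{Rus18} considered the Carnot--Carath\'eodory distance on convex polytopes of $\Hei^1$, with a constant depending on the number of faces.

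The strongest results known to us are those of Barbatis, Chatzakou and Tertikas \cite[Theorems B, C, D]{BCT25}. They obtain the constant $c_p$ in three settings:
\begin{itemize}
\item the Carnot--Carath\'eodory distance on half-spaces and bounded convex domains of $\Hei^n$, with sharpness for half-spaces;
\item the gauge distance on half-spaces of $\Hei^n$ and, when $p=2$, on bounded convex polytopes;
\item the Euclidean distance on bounded convex domains in groups of step two.
\end{itemize}
The first two rest on explicit formulas for the distance to a hyperplane of $\Hei^n$. We give an argument which needs no such formulas, and we then examine how far the hypotheses can be relaxed.

Throughout, a stratified group $G$ is identified with its Lie algebra by the exponential map, and \emph{convex} means convex in these coordinates. We write $Q$ for the homogeneous dimension. For a domain $\Omega\subsetneq G$ we denote by $d$ the Carnot--Carath\'eodory distance to $G\setminus\Omega$, and we set
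\[
H_p(\Omega)=\inf_{u\in\cic(\Omega)\setminus\{0\}}\frac{\int_\Omega|\nh u|^p\dg}{\int_\Omega|u|^pd^{-p}\dg}.
\]

\medskip
\noindent{\bf Theorem A.} {\it Let $G$ be a stratified group of step two and let $\Omega\subsetneq G$ be a convex domain, bounded or not. Then $\Delta_Hd\leq0$ in $\Omega$ in the sense of distributions, and for every $p>1$
\[
\int_\Omega|\nh u|^p\dg\geq\Big(\frac{p-1}{p}\Big)^p\int_\Omega\frac{|u|^p}{d^p}\dg,\qquad u\in\cic(\Omega).
\]
The constant is sharp for each such $\Omega$, that is, $H_p(\Omega)=c_p$.}
\medskip

This is a special case of Theorem \ref{thm:right} below, which holds in groups of any step and also covers some non-convex domains. The inequality admits a critical remainder.

\medskip
\noindent{\bf Theorem B.} {\it Let $G$ be any stratified group, let $1<p<Q$ and $q=Qp/(Q-p)$. There is $C=C(G,p)>0$ with the following property. If $\Omega\subsetneq G$ is a domain in which $\Delta_Hd\leq0$, in particular if $\Omega$ is as in Theorem A, then
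\[
\int_\Omega|\nh u|^p\dg\geq\Big(\frac{p-1}{p}\Big)^p\int_\Omega\frac{|u|^p}{d^p}\dg+C\Big(\int_\Omega|u|^q\dg\Big)^{p/q},\qquad u\in\cic(\Omega).
\]}

For $G=\R^n$ this contains the inequalities of \cite{FL12,BKS26} for convex domains. It extends them to weakly mean convex domains, with no assumption on regularity or inradius.

We turn to the other two distances. Let $G$ have step two and write $g=(x,z)\in V_1\oplus V_2$. Equip $V_2$ with any inner product for which
\begin{equation}\label{norm}
|[x,x']|\leq|x|\,|x'|,\qquad x,x'\in V_1;
\end{equation}
this can always be arranged by rescaling. The gauge and the induced distance to the boundary are
\[
N(x,z)=\big(|x|^4+16|z|^2\big)^{1/4},\qquad d_N(g)=\inf_{b\notin\Omega}N(g^{-1}b).
\]
On $\Hei^n$, with $|z|=|t|/4$, this is the gauge used in \cite{BCT25}.

\medskip
\noindent{\bf Theorem C.} {\it Let $G$ and $\Omega$ be as in Theorem A and let $f$ be either $d_N$ or $d_E$. Then
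\begin{equation}\label{dom}
\frac{|\nh f|}{f}\leq\frac1d\qquad\text{a.e. in }\Omega.
\end{equation}
Consequently, for every $p>1$,
\[
\int_\Omega|\nh u|^p\dg\geq\Big(\frac{p-1}{p}\Big)^p\int_\Omega\frac{|\nh f|^p}{f^p}|u|^p\dg,\qquad u\in\cic(\Omega).
\]
The constant is sharp for each $\Omega$, and for $p<Q$ the Sobolev term of Theorem B may be added.}
\medskip

Thus the three Hardy inequalities of \cite{BCT25} listed above are all consequences of the one in Theorem A.

One would like Theorem A to hold in every step. One would also like to replace convexity by the intrinsic notion of \cite{DGN03,LMS04}: a set is \emph{weakly $H$-convex} if it meets every horizontal line in an interval. Neither extension is possible.

\medskip
\noindent{\bf Theorem D.} {\it
{\rm(i)} For every $p>1$ there is a stratified group of step three in which the infimum of $H_p(\Omega)$ over all bounded convex polytopes is zero.

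\noindent{\rm(ii)} Every non-abelian stratified group contains a bounded weakly $H$-convex domain $\Omega$ such that $H_p(\Omega)<c_p$ for all sufficiently large $p$.

\noindent{\rm(iii)} For every $p>1$ and $\epsilon>0$ there are a stratified group and a weakly $H$-convex domain $\Omega$ in it with $H_p(\Omega)<\epsilon$.}
\medskip

By (ii), the Hardy inequality with constant $c_p$ holds for all $p>1$ on all weakly $H$-convex domains of $G$ if and only if $G$ is abelian. The groups in (iii) have large step. We do not know whether $H_2(\Omega)=1/4$ for all weakly $H$-convex domains of $\Hei^n$.

The proof of Theorem A starts from the observation that $\{d>r\}$ is an intersection of \emph{right} translates of $\Omega$. In step two these are convex because translations are affine, a fact which was used for exterior ball conditions in \cite{CGN08}. The interplay of left and right translations with horizontal convexity also appears in \cite{KLZ22}. We pass from convexity of the level sets to superharmonicity by an average over horizontal lines, in the spirit of the Crofton-type formula of \cite{CK10}. The step from superharmonicity to the Hardy inequality is that of \cite{BFT04,BCT25}.

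Section \ref{sec:gen} contains the results valid in all stratified groups, including Theorem B. Theorems A and C are proved in Section \ref{sec:two}, and Theorem D in Section \ref{sec:counter}.

\section{General results on stratified groups}\label{sec:gen}

Let $V_1\oplus\dots\oplus V_r$ be the stratification of the Lie algebra of $G$, and fix an inner product on $V_1\cong\R^m$. For $v\in V_1$ let $X_v$ be the corresponding left-invariant vector field. If $X_1,\dots,X_m$ correspond to an orthonormal basis, then $\nh=(X_1,\dots,X_m)$ and $\Delta_H=\sum X_i^2$. A \emph{horizontal line} is a curve $s\mapsto g\exp(sv)$ with $v\in V_1\setminus\{0\}$. The Haar measure ${\rm d}g$ is the Lebesgue measure. For a fixed unit vector $v$ it is the product of the measure ${\rm d}s$ along the lines of direction $v$ and the Lebesgue measure on a transversal hyperplane.

The Carnot--Carath\'eodory distance $\rho$ is left-invariant and geodesic, and its closed balls $\overline B(g,r)$ are compact. We refer to \cite{FS82,BLU07} for this background. The word Lipschitz always refers to $\rho$, and $\Lipc(\Omega)$ denotes the Lipschitz functions with compact support in $\Omega$. We use the following results.
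\begin{itemize}
\item An $L$-Lipschitz function $f$ is Pansu differentiable a.e.\ \cite{Pa89}. At such points $X_vf=\langle\nh f,v\rangle$ for all $v\in V_1$, and $|\nh f|\leq L$.
\item One has $|\nh d|=1$ a.e.\ in $\Omega$ \cite[Theorem 3.1]{MSC01}.
\item For $1<p<Q$ and $q=Qp/(Q-p)$ one has $\|w\|_q\leq C\|\nh w\|_p$ for $w\in\cic(G)$ \cite{Fol75}.
\end{itemize}
By mollification, all the integral inequalities below extend from $\cic(\Omega)$ to $\Lipc(\Omega)$. In particular, $\Delta_Hd\leq0$ means that
\[
\Lambda(\phi):=\int_\Omega\langle\nh d,\nh\phi\rangle\dg\geq0\qquad\text{for all }0\leq\phi\in\Lipc(\Omega).
\]
We write $\alpha=(p-1)/p$, so that $c_p=\alpha^p$.

\subsection{Consequences of superharmonicity}

Part (a) of the next theorem is known \cite{BFT04,BCT25}; we need the identity behind it. Part (b) is Theorem B.

\begin{theorem}\label{thm:hsm}
Let $\Omega\subsetneq G$ be a domain in which $\Delta_Hd\leq0$, and for $u\in\Lipc(\Omega)$ set
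\[
I(u)=\int_\Omega|\nh u|^p\dg-c_p\int_\Omega\frac{|u|^p}{d^p}\dg.
\]
{\rm(a)} For every $p>1$ we have $I(u)\geq0$.

\noindent{\rm(b)} If $1<p<Q$ and $q=Qp/(Q-p)$, then $I(u)\geq C\|u\|_q^p$ with $C=C(G,p)>0$.
\end{theorem}

\begin{proof}
Replacing $u$ by $|u|$, we assume $u\geq0$. Put
\[
A=\alpha\frac ud\nh d,\qquad B=\nh u-A,\qquad R=|A+B|^p-|A|^p-p|A|^{p-2}\langle A,B\rangle .
\]
By strict convexity $R\geq0$, with equality only where $B=0$. The function $\varphi=u^pd^{1-p}$ satisfies
\begin{equation}\label{phi}
\langle\nh d,\nh\varphi\rangle=p\Big(\frac ud\Big)^{p-1}\langle\nh d,B\rangle=\alpha^{1-p}p|A|^{p-2}\langle A,B\rangle .
\end{equation}
Hence
\begin{equation}\label{id}
I(u)=\int_\Omega R\dg+\alpha^{p-1}\Lambda(\varphi).
\end{equation}
Both terms are non-negative, which proves (a).

For (b) we first note that for every $\epsilon>0$
\begin{equation}\label{elem}
|B|^p+|A|^{p-1}|B|\leq\epsilon|A|^p+C_\epsilon R .
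\end{equation}
Indeed, by homogeneity it suffices to consider pairs of vectors with $|A|+|B|=1$. Those for which the left-hand side is at least $\epsilon|A|^p$ form a compact set on which $B\neq0$. On this set $R$ has a positive minimum.

Normalise $\|u\|_q=1$ and define $\theta=d^pu^{q-p}$, so that $u^q=\theta\,(u/d)^p$. We estimate separately the integrals of $u^q$ over $\{\theta\leq M\}$ and $\{\theta>M\}$, where $M>0$ will be chosen later. All constants below depend only on $G$ and $p$.

\smallskip
\noindent{\it The set $\{\theta\leq M\}$.} Let $\phi=\min\{d\,u^q,M\varphi\}=\varphi\min\{\theta,M\}$. Then $\phi\in\Lipc(\Omega)$ and $\phi\leq M\varphi$, so \eqref{id} gives
\[
\Lambda(\phi)\leq M\Lambda(\varphi)\leq M\alpha^{1-p}I(u).
\]
Almost everywhere on $\{\theta\leq M\}$ we have
\[
\langle\nh d,\nh\phi\rangle=(1+q\alpha)u^q+q\theta\Big(\frac ud\Big)^{p-1}\langle\nh d,B\rangle ,
\]
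while on $\{\theta>M\}$ the left-hand side is $M$ times \eqref{phi}. By \eqref{elem}, $q(u/d)^{p-1}|B|\leq\frac14(u/d)^p+CR$. Therefore
\begin{equation}\label{small}
\begin{split}
\int_{\{\theta\leq M\}}u^q\dg&\leq\Lambda(\phi)+\int_\Omega\min\{\theta,M\}\Big(\frac14\frac{u^p}{d^p}+CR\Big)\dg\\
&\leq\frac14+C_1M\,I(u).
\end{split}
\end{equation}

\smallskip
\noindent{\it The set $\{\theta>M\}$.} Let $\gamma=p/(q-p)$ and
\[
w=\Big(u-\tfrac12M^{1/(q-p)}d^{-\gamma}\Big)_+\in\Lipc(\Omega).
\]
On $\{\theta>M\}$ we have $w\geq u/2$. On $\{w>0\}$ we have $\theta>2^{p-q}M$ and $|\nh w|\leq|B|+(1+\gamma)u/d$. Using \eqref{elem} again, we find that on $\{w>0\}$
\[
|\nh w|^p\leq C\Big(R+\frac{u^p}{d^p}\Big)\leq C'\Big(R+\frac{u^q}{M}\Big).
\]
The Sobolev inequality for $w$ now gives
\begin{equation}\label{large}
\Big(\int_{\{\theta>M\}}u^q\dg\Big)^{p/q}\leq C_2\Big(I(u)+\frac1M\Big).
\end{equation}

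Choose $M=2\cdot4^{p/q}C_2$. If $I(u)\leq\min\{1/M,\,1/(4C_1M)\}$, then \eqref{small} and \eqref{large} yield $\int_\Omega u^q\dg\leq3/4$, which contradicts the normalisation. So $I(u)$ exceeds this minimum.
\end{proof}

\subsection{A geometric condition for superharmonicity}

Left translations preserve weak $H$-convexity, but right translations in general do not. Our condition is the following.

\begin{theorem}\label{thm:right}
Let $G$ be any stratified group and let $\Omega\subsetneq G$ be a domain such that $\Omega h$ is weakly $H$-convex for every $h\in G$. Then
\begin{align*}
{\rm(i)}&\quad\Delta_Hd\leq0\ \text{ in the sense of distributions in }\Omega;\\
{\rm(ii)}&\quad H_p(\Omega)=c_p\ \text{ for every }p>1.
\end{align*}
\end{theorem}

\begin{proof}[Proof of part {\rm(i)}]
For $r\geq0$ we have $d(g)>r$ if and only if $g\overline B(e,r)=\overline B(g,r)\subset\Omega$. In other words,
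\[
\{d>r\}=\bigcap_{h\in\overline B(e,r)}\Omega h^{-1},
\]
and this set is weakly $H$-convex. Thus on any horizontal line the continuous function $f(s)=d(g\exp(sv))$ has intervals as superlevel sets. It follows that there is $s_0\in[-\infty,\infty]$ such that
\begin{equation}\label{uni}
f\text{ is non-decreasing for }s<s_0\text{ and non-increasing for }s>s_0.
\end{equation}

Let $0\leq\phi\in\cic(\Omega)$ and let $S$ be the unit sphere of $V_1$. Since $\nh d\neq0$ a.e.\ in $\Omega$, Fubini's theorem shows that for a.e.\ $v\in S$ we have $X_vd\neq0$ a.e.\ in $\Omega$. Fix such a $v$. On almost every line of direction $v$ we then have $\sgn f'(s)=\sgn(s_0-s)$ a.e.\ on $\{f>0\}$. On such a line
\[
\int_\R\sgn f'(s)\,\frac{\rm d}{{\rm d}s}\phi(g\exp(sv))\ds=2\phi(g\exp(s_0v))\geq0,
\]
where the last value is read as $0$ if $s_0$ is infinite. Integrating over the lines we get
\begin{equation}\label{line}
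\int_\Omega\sgn\langle\nh d,v\rangle\,\langle\nh\phi,v\rangle\dg\geq0\qquad\text{for a.e. }v\in S.
\end{equation}
For $\nu\in S$ and $\xi\in V_1$, symmetry gives
\[
\int_S\sgn\langle\nu,v\rangle\,\langle\xi,v\rangle\,{\rm d}v=\langle\nu,\xi\rangle\int_S|v_1|\,{\rm d}v .
\]
Since $|\nh d|=1$, integrating \eqref{line} over $S$ yields $\Lambda(\phi)\geq0$.
\end{proof}

By Theorem \ref{thm:hsm} we now know that $H_p(\Omega)\geq c_p$. The reverse inequality needs two lemmas.

\begin{lemma}\label{lem:int}
Let $\Omega$ be as in Theorem \ref{thm:right}.

\noindent{\rm(a)} $\int_{K\cap\Omega}d^{\epsilon-1}\dg<\infty$ for every compact $K\subset G$ and every $\epsilon>0$.

\noindent{\rm(b)} $\int_{K\cap\Omega}d^{-1}\dg=\infty$ for some compact $K\subset G$.
\end{lemma}

\begin{proof}
(a) We have $1\leq\sum_i|X_id|$ a.e.\ in $\Omega$. By \eqref{uni}, the integral of $|X_id|\,d^{\epsilon-1}$ over the part of an $X_i$-line lying in $K\cap\Omega$ is at most $2\epsilon^{-1}\max_Kd^\epsilon$. It remains to integrate over the lines that meet $K$.

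(b) We claim that $G\setminus\Omega$ has positive measure. Fix $b\notin\Omega$. By weak $H$-convexity, for each $v\in V_1$ one of the points $b\exp(\pm v)$ lies outside $\Omega$. Define
\[
\Phi(v_1,\dots,v_k)=b\exp(v_1)\cdots\exp(v_k),\qquad v_j\in V_1 .
\]
By induction, every $(v_1,\dots,v_k)$ can be moved into $\Phi^{-1}(G\setminus\Omega)$ by changing the signs of some $v_j$. So this preimage has positive measure. For large $k$ the polynomial map $\Phi$ is onto \cite[Lemma 1.40]{FS82}. By Sard's theorem it is then a submersion at some point, hence outside a proper algebraic set. Preimages of null sets are therefore null, and the claim follows.

The indicator function of $\Omega$ is thus not a.e.\ constant, so it is not annihilated by all the $X_i$. Hence for some $i$ the $X_i$-lines meeting both $\Omega$ and $G\setminus\Omega$ have positive measure. On each of them the interval $\{d>0\}$ has a finite endpoint $s_1$. Since $d\leq|s-s_1|$, the integral of $1/d$ diverges there. For $K$ we take a ball so large that its interior contains these endpoints for a set of lines of positive measure.
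\end{proof}

The next lemma uses the standard test functions, as in \cite[Theorem 1(b)]{BCT25}.

\begin{lemma}\label{lem:sharp}
Let $\Omega$ be as in Theorem \ref{thm:right}. Let $U\subset G$ be an open set containing a compact set $K$ with $\int_{K\cap\Omega}d^{-1}\dg=\infty$. Let $f$ be positive and locally Lipschitz in $\Omega$, Lipschitz in $U$, and such that $C^{-1}d\leq f\leq Cd$ in $U$. If
\begin{equation}\label{hf}
\int_\Omega|\nh u|^p\dg\geq c\int_\Omega\frac{|\nh f|^p}{f^p}|u|^p\dg,\qquad u\in\cic(\Omega),
\end{equation}
then $c\leq c_p$.
\end{lemma}

\begin{proof}
Take $0\leq\psi\in\cic(U)$ with $\psi=1$ on $K$, and let $u_\epsilon=f^{\alpha+\epsilon}\psi$. By Lemma \ref{lem:int}(a),
\[
J_\epsilon:=\int_\Omega\frac{|\nh f|^p}{f^p}u_\epsilon^p\dg=\int_\Omega|\nh f|^pf^{\epsilon p-1}\psi^p\dg<\infty .
\]
The triangle inequality gives $\|\nh u_\epsilon\|_p\leq(\alpha+\epsilon)J_\epsilon^{1/p}+O(1)$ as $\epsilon\to0$. Approximating $u_\epsilon$ by $(f^{\alpha+\epsilon}-\eta)_+\psi\in\Lipc(\Omega)$ with $\eta\to0$, we see that $u_\epsilon$ is admissible both in \eqref{hf} and in Theorem \ref{thm:hsm}(a). The latter gives
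\[
\|\nh u_\epsilon\|_p^p\geq c'\int_{K\cap\Omega}d^{\epsilon p-1}\dg\longrightarrow\infty\qquad\text{as }\epsilon\to0,
\]
with $c'>0$ independent of $\epsilon$. Hence $J_\epsilon\to\infty$, and \eqref{hf} gives $c\leq\alpha^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:right}{\rm(ii)}]
Apply Lemma \ref{lem:sharp} with $f=d$, $U=G$ and the set $K$ of Lemma \ref{lem:int}(b).
\end{proof}

\section{Convex domains in stratified groups of step two}\label{sec:two}

In this section $G$ has step two, so that the group law reads
\begin{equation}\label{law}
(x,z)(x',z')=\big(x+x',\ z+z'+\tfrac12[x,x']\big).
\end{equation}

\subsection{The Carnot--Carath\'eodory distance}

\begin{proof}[Proof of Theorem A]
By \eqref{law}, left and right translations are affine maps and horizontal lines are straight lines. If $\Omega$ is convex, then every $\Omega h$ is convex, hence weakly $H$-convex. So Theorem \ref{thm:right} applies.
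\end{proof}

Theorem \ref{thm:right} is more general than Theorem A even in step two.

\begin{example}
Let $G=\R^3\times\R^3$ with $[x,x']=x\times x'$, and let $\Omega=\{\langle x,z\rangle>0\}$. This domain is not convex. Every curve $g\exp(sv)h$ has the form $(x_0+sv,\ z_0+s\,v\times a)$ with $a\in\R^3$, and $\langle x,z\rangle$ is affine along it. Hence all right translates of $\Omega$ are weakly $H$-convex, and $H_p(\Omega)=c_p$ for all $p>1$.
\end{example}

\subsection{The gauge distance}

The horizontal gradient of $N$ is homogeneous of degree zero, so $N$ is Lipschitz. Hence $d_N$ is Lipschitz, being the infimum of the functions $g\mapsto N(b^{-1}g)$. By homogeneity, $d_N$ is comparable to $d$.

\begin{proposition}\label{prop:gauge}
Assume \eqref{norm} and let $\Omega\subsetneq G$ be a convex domain. Then $|\nh d_N|/d_N\leq1/d$ at every point of $\Omega$ where $d_N$ is Pansu differentiable.
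\end{proposition}

\begin{proof}
After a left translation we may assume that the point is $e$. Choose $b=(x,z)\notin\Omega$ with $N(b)=d_N(e)$, and define $x^*\in V_1$ by
\[
\langle x^*,v\rangle=\langle z,[x,v]\rangle,\qquad v\in V_1 .
\]
Then $x^*\perp x$, and $|x^*|\leq|x||z|$ by \eqref{norm}. The function $g\mapsto N(g^{-1}b)-d_N(g)$ is non-negative and vanishes at $e$, so its horizontal derivatives vanish there. Since $\exp(-sv)b=(x-sv,\,z+\frac s2[x,v])$, we obtain
\[
\frac{\nh d_N(e)}{d_N(e)}=-\frac{|x|^2x-4x^*}{|x|^4+16|z|^2}.
\]
If $x=0$ there is nothing to prove. Otherwise we dilate so that $|x|=1$. With $k=4|x^*|$ and $l=4|z|\geq k$, we must then show that
\begin{equation}\label{goal}
d(e)\leq\frac{1+l^2}{\sqrt{1+k^2}} .
\end{equation}

The ball $\{N<N(b)\}$ lies in $\Omega$. A supporting hyperplane of $\Omega$ at $b$ is therefore the tangent hyperplane of this ball. As the Euclidean gradient of $N^4$ at $b$ is $(4x,32z)$, we get
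\begin{equation}\label{half}
\Omega\subset\big\{(x',z'):\ \langle x,x'\rangle+8\langle z,z'\rangle<1+\tfrac12l^2\big\}.
\end{equation}
Set
\[
\sigma=\frac{1+l^2}{1+k^2}\geq1,\qquad v_\pm=\frac\sigma2\,(x\pm4x^*).
\]
The two horizontal segments determined by $v_-$ and $v_+$ join $e$ to the point
\[
(x',z')=\exp(v_-)\exp(v_+)=\big(\sigma x,\ \sigma^2[x,x^*]\big).
\]
Their total length is $\sigma\sqrt{1+k^2}$, which is the right-hand side of \eqref{goal}. Moreover
\[
\langle x,x'\rangle+8\langle z,z'\rangle=\sigma+\frac{\sigma^2k^2}{2}\geq(1+l^2)\,\frac{1+k^2/2}{1+k^2}\geq1+\frac{l^2}2,
\]
because $s\mapsto(1+s/2)/(1+s)$ is decreasing and $k\leq l$. By \eqref{half} the point $(x',z')$ lies outside $\Omega$, and \eqref{goal} follows.
\end{proof}

\subsection{The Euclidean distance}

We extend $d_E$ by zero outside $\Omega$. It is concave in $\Omega$ and locally Lipschitz in $G$, and $d_E\leq Cd$ on bounded sets.

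\begin{proposition}\label{prop:eucl}
Let $\Omega\subsetneq G$ be a convex domain. Then $|\nh d_E|/d_E\leq1/d$ a.e.\ in $\Omega$. Moreover, some $b\in\partial\Omega$ has a neighbourhood in which $d\leq Cd_E$.
\end{proposition}

\begin{proof}
Let $g\in\Omega$ be a point of Pansu differentiability with $\nh d_E(g)\neq0$, and let $v$ be the unit vector opposite to this gradient. The straight segment $g\exp(sv)$, $0\leq s<d(g)$, lies in $\Omega$. Concavity gives
\[
0<d_E(g\exp(sv))\leq d_E(g)-s|\nh d_E(g)|,
\]
and the first assertion follows on letting $s\to d(g)$.

Horizontal segments connect $G$, so there are $g\in\Omega$ and $v\in V_1$ with $b=g\exp(v)\in\partial\Omega$. For $h\in\Omega$ near $b$ we have $d_E(h\exp(-v))-d_E(h)\geq c$, where $c=d_E(g)/2$. By concavity, $X_vd_E\leq-c$ a.e.\ in $\Omega$ near $b$. The first assertion then gives $d\leq|v|\,d_E/c$ near $b$.
\end{proof}

\begin{proof}[Proof of Theorem C]
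Propositions \ref{prop:gauge} and \ref{prop:eucl} give \eqref{dom}, and the inequalities follow from Theorems A and B. Sharpness follows from Lemma \ref{lem:sharp}. For $d_N$ we take $U=G$ and $K$ from Lemma \ref{lem:int}(b). For $d_E$ we take a small neighbourhood $U$ of the point $b$ of Proposition \ref{prop:eucl}, and a closed Euclidean ball $K\subset U$ centred at $b$. Then $d$ and $d_E$ are comparable in $U$, and $\int_{K\cap\Omega}d_E^{-1}\dg=\infty$, as for any convex domain.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\subsection{Convex polytopes in step three}

In step three, a left translate of a half-space can be close to the exterior of a thin tube.

\begin{proof}[Proof of Theorem D{\rm(i)}]
Fix an integer $k\geq p$. Consider the Lie algebra with orthonormal first stratum $X_1,\dots,X_k,Y$, with second stratum $Z_1,\dots,Z_k$ and third stratum $T$, whose non-zero brackets are
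\[
[X_i,Y]=Z_i,\qquad[X_i,Z_i]=T,\qquad i=1,\dots,k.
\]
Let $(x,y,z,t)$ be the corresponding coordinates and let $g_R=\exp(RY)$. The Baker--Campbell--Hausdorff formula gives
\[
g_R\cdot(x,y,z,t)=\Big(x,\ y+R,\ z-\frac R2x,\ t+\frac R{12}|x|^2\Big).
\]

Fix a non-zero $u_0\in\cic(G)$ and let $\eta>0$. Choose a finite set $F\subset\R^k$ such that $\dist(x,F)\leq\eta$ on $\supp u_0$. Points of $\R^k$ have zero $p$-capacity, since $1<p\leq k$. So there are $\epsilon>0$ and a smooth function $\chi(x)$, vanishing where $\dist(x,F)<2\epsilon$, such that $u=u_0\chi$ is non-zero and
\[
\int_G|\nh u|^p\dg\leq C_0\int_G|u|^p\dg .
\]
Here $C_0$ depends only on $u_0$ and $p$.

For $a\in F$ consider the affine function $\ell_a=12t/R-2\langle a,x\rangle+|a|^2-\epsilon^2$. For $h=(x,y,z,t)$ we have
\[
\ell_a(g_Rh)=|x-a|^2-\epsilon^2+\frac{12t}R .
\]
If $R$ is large, then for all $a\in F$ this expression is positive on $\supp u$. It is also negative at all the points $h\exp\big(\sum_i(a_i-x_i)X_i\big)$ with $h\in\supp u$, because these form a bounded set on which $x=a$.

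Let $\Omega$ be the intersection of the half-spaces $\{\ell_a>0\}$, $a\in F$, with an open cube containing $g_R\supp u$. This is a bounded convex polytope. It contains $g_R\supp u$, and $d\leq\eta$ on that set. Testing with $u(g_R^{-1}\,\cdot)$ gives $H_p(\Omega)\leq C_0\eta^p$, and $\eta$ was arbitrary.
\end{proof}

\subsection{Weakly $H$-convex domains in non-abelian groups}

We construct weakly $H$-convex sets by means of the following criterion. Note that the components of an open weakly $H$-convex set are weakly $H$-convex.

\begin{lemma}\label{lem:crit}
Let $D$ be weakly $H$-convex and let $F$ be smooth. Suppose that, at every point of $D\cap\{F\geq0\}$ and for every unit vector $v\in V_1$, the equality $X_vF=0$ implies $X_v^2F>0$. Then $D\cap\{F<0\}$ is weakly $H$-convex.
\end{lemma}

\begin{proof}
A horizontal segment with endpoints in $D\cap\{F<0\}$ lies in $D$. If the maximum of $F$ on it were non-negative, it would be attained at an interior point, where $X_vF=0$ and $X_v^2F\leq0$.
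\end{proof}

As $p\to\infty$, the Hardy inequality localises to any family of shortest paths to the boundary. The next lemma expresses this; it is modelled on the passage from Hardy's inequality to Knopp's inequality in one dimension.

\begin{lemma}\label{lem:limit}
Let $\Omega$ be a bounded domain and let $T\subset\Omega$ be a compact set of positive measure. Define
\[
E=\{g\in\Omega:\ d(g)+\rho(g,h)=d(h)\ \text{for some }h\in T\}\supset T.
\]
Then for every $\epsilon>0$
\[
\limsup_{p\to\infty}H_p(\Omega)\leq\frac{\int_E(d+\epsilon)^{-2}e^{-2d/(d+\epsilon)}\dg}{\int_E(d+\epsilon)^{-2}\dg}.
\]
\end{lemma}

\begin{proof}
Let $\zeta(g)=d(g)+\min_{h\in T}\big(\rho(g,h)-d(h)\big)$. Then $\zeta\geq0$, and the zero set of $\zeta$ in $\Omega$ is $E$. Since $\zeta-d$ is $1$-Lipschitz and $|\nh d|=1$, we have $\langle\nh d,\nh\zeta\rangle\geq0$ a.e.\ in $\Omega$.

For $M>0$ put $w=-2\log(d+\epsilon)-M\zeta$ and $u_p=d\,e^{w/p}$. The function $u_p$ is admissible in the definition of $H_p(\Omega)$, being the limit of $(u_p-\eta)_+\in\Lipc(\Omega)$ as $\eta\to0$. We have $u_p^p/d^p=e^w$. Also, as $p\to\infty$,
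\[
|\nh u_p|^p=e^w\Big|\nh d+\frac dp\nh w\Big|^p\longrightarrow e^{w+d\langle\nh d,\nh w\rangle}\leq e^{w}e^{-2d/(d+\epsilon)},
\]
and the convergence is bounded. Thus
\[
\limsup_{p\to\infty}H_p(\Omega)\leq\frac{\int_\Omega e^we^{-2d/(d+\epsilon)}\dg}{\int_\Omega e^w\dg}.
\]
Now let $M\to\infty$.
\end{proof}

Since $c_p\to1/e$, we need a domain whose shortest paths focus strongly as they approach the boundary. Weak $H$-convexity permits this, because it does not restrict the curvature of the boundary in the vertical direction at a given point.

\begin{proof}[Proof of Theorem D{\rm(ii)}]
{\it Step 1: coordinates.} Since $G$ is not abelian, there are a linear functional $\mu$ on $V_2$ and an orthonormal basis $e_0,\dots,e_{m-1}$ of $V_1$ with $\mu([e_0,e_1])=1$ and $\mu([e_0,e_j])=0$ for $j\geq2$. Let $(x,y)\in\R\times\R^{m-1}$ be the coordinates in this basis. Let $z$ be the value of $\mu$ on the $V_2$-component, and let $w$ denote complementary linear coordinates. Put $t=z+xy_1/2$. In the coordinates $(x,y,t,w)$ the Haar measure is a multiple of the Lebesgue measure. Along horizontal curves
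\begin{equation}\label{tdot}
\dot t=x\dot y_1+\omega(y,\dot y),
\end{equation}
where $\omega$ is a skew-symmetric bilinear form on $\R^{m-1}$.

A sufficiently small open Euclidean ball $D$ centred at $e$ is weakly $H$-convex. Indeed, for unit vectors $v$ the function $X_v^2|g|^2$ is positive at $e$, hence near $e$, and horizontal segments with endpoints in $D$ stay near $e$. Fix such a ball $D$, and fix $0<L\leq1/32$ with $\overline B(e,4L)\subset D$. Fix also $0<\kappa\leq L/2$ so that for $0<\delta\leq\kappa$ the box
\[
T=\{|x-L|\leq\kappa,\ |y|\leq\delta,\ |t|\leq\delta,\ |w|\leq\kappa\}
\]
lies in $\overline B(e,2L)$. From now on $C$ denotes constants depending only on the data fixed so far. We will choose three small parameters in the order $\epsilon$, $\sigma$, $\delta$.

\smallskip
\noindent{\it Step 2: the domain.} Let $F=|y|^2-\epsilon^{-3}t^2-x$ and
\[
\Omega_0=D\cap\{x>2|y|^2-\sigma\}\cap\{F<0\}.
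\]
The intersection of the first two sets is weakly $H$-convex, since $(x,y)$ is affine on horizontal lines. At its points with $F\geq0$ we have
\[
|y|^2+\epsilon^{-3}t^2<\sigma,\qquad|x|<\sigma .
\]
Let $v=(a,a')\in\R\times\R^{m-1}$ be a unit vector. By \eqref{tdot}, the functions $X_vF$ and $X_v^2F$ depend only on $v$ and $(x,y,t)$. At $(x,y,t)=0$ they equal $-a$ and $2|a'|^2$ respectively. By compactness of the sphere, the hypothesis of Lemma \ref{lem:crit} holds once $\sigma$ is small in terms of $\epsilon$. So $\Omega_0$ is weakly $H$-convex.

For small $\delta$ we have $T\subset\Omega_0$. Let $\Omega$ be the component of $\Omega_0$ containing $T$. In $\Omega$ the function $d$ is the distance to $G\setminus\Omega_0$.

\smallskip
\noindent{\it Step 3: an upper bound for $d$ on $T$.} Let $h\in T$ have coordinates $x_h,y_h,t_h$. Consider the horizontal curve ending at $h$ whose projection to $V_1$ is
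\[
\xi\mapsto\Big(\xi,\ \frac{\xi}{x_h}y_h+\lambda\,\xi(x_h-\xi)e_1\Big),\qquad0\leq\xi\leq x_h .
\]
By \eqref{tdot}, the increment of $t$ along it is $\frac12x_h(y_h)_1-\lambda\big(x_h^3/6+O(\delta)\big)$, where the term $O(\delta)$ does not depend on $\lambda$. This increment equals $t_h$ for some $\lambda$ with $|\lambda|\leq C\delta$. The curve then starts at a point with $(x,y,t)=0$, which is not in $\Omega_0$. Its length gives
\begin{equation}\label{upper}
d(h)\leq x_h+C\delta^2\leq2L .
\end{equation}

\smallskip
\noindent{\it Step 4: shortest paths focus.} Let $\gamma:[0,d(h)]\to G$ be any unit speed horizontal curve from a point $b\notin\Omega_0$ to $h\in T$. By \eqref{upper} we have $b\in D$. So $b$ violates one of the other two conditions defining $\Omega_0$, and in either case
\begin{equation}\label{xb}
x_b\leq2|y_b|^2-\min\{\sigma,\epsilon^{-3}t_b^2\}.
\end{equation}
Let $J=\int_\gamma|\dot y|^2\ds$. Since $|\dot y|^2=1-\dot x^2\leq2(1-\dot x)$, we have
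\begin{equation}\label{J}
J\leq2\big(d(h)-x_h+x_b\big)\leq C\delta^2+2x_b .
\end{equation}
By the Cauchy--Schwarz inequality, $|y|^2\leq2\delta^2+4LJ\leq2\delta^2+J/8$ along $\gamma$. Combining this with \eqref{xb} and \eqref{J} gives
\[
\tfrac12J+2\min\{\sigma,\epsilon^{-3}t_b^2\}\leq C\delta^2 .
\]
If $\delta$ is small in terms of $\sigma$, the minimum cannot be $\sigma$. We conclude that
\[
J\leq C\delta^2,\qquad|t_b|\leq C\delta\epsilon^{3/2},\qquad|x_b|\leq C\delta^2,\qquad|y|\leq C\delta\ \text{ along }\gamma .
\]
Require also $\delta\leq\epsilon^{3/2}$, and let $s\geq\epsilon$. On the part of $\gamma$ with parameter at most $s$ we have $|x|\leq Cs$. By \eqref{tdot}, on the same part
\[
|t|\leq|t_b|+Cs\sqrt{sJ}+C\delta^2\leq C\delta s^{3/2}.
\]

Every point $g$ of the set $E$ in Lemma \ref{lem:limit} equals $\gamma(d(g))$ for some such curve $\gamma$. Also $E\subset D$ and $|E|\geq|T|\geq C^{-1}\delta^m$. Hence
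\begin{equation}\label{vol}
|E\cap\{d\leq s\}|\leq C\delta^ms^{5/2}\leq Cs^{5/2}|E|,\qquad s\geq\epsilon .
\end{equation}

\smallskip
\noindent{\it Step 5: conclusion.} A dyadic decomposition and \eqref{vol} give
\[
\int_{E\cap\{d\leq\sqrt\epsilon\}}(d+\epsilon)^{-2}\dg\leq C\epsilon^{1/4}|E| .
\]
On the other hand $\int_E(d+\epsilon)^{-2}\dg\geq|E|$, because $d\leq2L$ on $E$. Where $d>\sqrt\epsilon$ we have $d/(d+\epsilon)\geq1/(1+\sqrt\epsilon)$. Lemma \ref{lem:limit} therefore yields
\[
\limsup_{p\to\infty}H_p(\Omega)\leq e^{-2/(1+\sqrt\epsilon)}+C\epsilon^{1/4}.
\]
For small $\epsilon$ this is less than $1/e=\lim_{p\to\infty}c_p$.
\end{proof}

\subsection{Weakly $H$-convex domains in groups of large step}

In groups of large step, weak $H$-convexity allows thin spikes which reduce $d$ but cost little energy.

\begin{proof}[Proof of Theorem D{\rm(iii)}]
On $\R^{k+2}$, with coordinates $(x,y,t_1,\dots,t_k)$, consider
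\[
X=\partial_x,\qquad Y=\partial_y+\sum_{j=1}^kx^j\partial_{t_j}.
\]
These are left-invariant generators of the filiform group of step $k+1$, whose Haar measure is the Lebesgue measure. We take them to be orthonormal.

Fix $0<\eta<1/10$ and let $\sigma=\eta^p$. Choose a smooth $1$-periodic function $\phi$ with $\phi\leq\phi(0)=1-2\eta$, and with $\phi(\tau)=-1$ when $\dist(\tau,\Z)\geq\sigma/2$. Set
\[
D=\{0<x<2,\ |y|<1\},\qquad F=\phi(t_k)+\eta y^2-x,\qquad\Omega=D\cap\{F<0\}.
\]
The set $\Omega$ is connected. On $D\setminus\Omega$ we have
\begin{equation}\label{spike}
0<x\leq1-\eta,\qquad\dist(t_k,\Z)<\sigma/2 .
\end{equation}
We shall take $k$ large in terms of $\eta$, $p$ and $\phi$.

For $V=aX+bY$ with $a^2+b^2=1$ we compute
\[
VF=b\big(\phi'x^k+2\eta y\big)-a,\qquad V^2F=b^2\big(2\eta+\phi''x^{2k}\big)+kab\,\phi'x^{k-1}.
\]
Suppose that $VF=0$ at a point of $D\setminus\Omega$. Then $a=b(\phi'x^k+2\eta y)$, so $b\neq0$. By \eqref{spike},
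\[
V^2F=b^2\big(2\eta+O(k(1-\eta)^{k-1})\big)>0
\]
for large $k$. By Lemma \ref{lem:crit}, $\Omega$ is weakly $H$-convex.

Consider a point with $1+\eta\leq x\leq1+2\eta$ and $|y|\leq1/2$. Following $Y$ for a time at most $(1+\eta)^{-k}\leq\eta$, we reach a point with $t_k\in\Z$. Following $-X$ until $x=1-2\eta$, we then leave $\Omega$. Hence
\begin{equation}\label{near}
d\leq5\eta\qquad\text{when }1+\eta\leq x\leq1+2\eta,\ |y|\leq1/2 .
\end{equation}

To build a test function, choose smooth functions with values in $[0,1]$ as follows:
\begin{itemize}
\item $u_0(x,y)$ is independent of $\eta$ and $k$, has compact support in $(0,2)\times(-1,1)$, and equals $1$ on $[1,\frac32]\times[-\frac12,\frac12]$;
\item $\chi(\tau)$ is $1$-periodic, equals $1$ when $\dist(\tau,\Z)\leq\sigma$, and vanishes when $\dist(\tau,\Z)\geq2\sigma$;
\item $\zeta(x)$ equals $1$ for $x\leq1-3\eta/4$, vanishes for $x\geq1-\eta/2$, and satisfies $|\zeta'|\leq8/\eta$.
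\end{itemize}
Let $u_1=u_0(x,y)\big(1-\chi(t_k)\zeta(x)\big)$. By \eqref{spike}, $u_1$ vanishes near $D\setminus\Omega$. We have $|X(\chi\zeta)|\leq8/\eta$, and this derivative vanishes outside a set of values of $t_k$ of measure $4\eta^p$ per period. On $D$ we also have $|Y(\chi\zeta)|\leq\|\chi'\|_\infty(1-\eta/2)^k\leq1$ for large $k$. Therefore
\[
\int_0^1\!\!\int_{\R^2}|\nh u_1|^p\,{\rm d}x\,{\rm d}y\,{\rm d}t_k\leq C(p).
\]

Finally we cut off slowly in $t=(t_1,\dots,t_k)$, as in \cite[Proposition 3]{BCT25}. Take $\psi\in\cic(\R^k)$ with $\|\psi\|_p=1$, and let $u=u_1\psi(t/M)\in\cic(\Omega)$. By periodicity,
\[
\limsup_{M\to\infty}M^{-k}\int_\Omega|\nh u|^p\dg\leq C(p).
\]
Since $u_1=1$ in the region appearing in \eqref{near}, we also have
\[
M^{-k}\int_\Omega\frac{|u|^p}{d^p}\dg\geq\eta\,(5\eta)^{-p}.
\]
Thus $H_p(\Omega)\leq5^pC(p)\,\eta^{p-1}$, which is less than $\epsilon$ for small $\eta$.
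\end{proof}

\begin{thebibliography}{DFFP26}

\bibitem[BKS26]{BKS26} A. Banerjee, M. Kijaczko and V. Sahu, \emph{Hardy--Sobolev--Maz'ya inequalities for $1<p<2$}, arXiv:2610.22540.

\bibitem[BCT25]{BCT25} G. Barbatis, M. Chatzakou and A. Tertikas, \emph{Geometric Hardy inequalities on the Heisenberg groups via convexity}, arXiv:2503.08383.

\bibitem[BFT04]{BFT04} G. Barbatis, S. Filippas and A. Tertikas, \emph{A unified approach to improved $L^p$ Hardy inequalities with best constants}, Trans. Amer. Math. Soc. 356 (2004), 2169--2196.

\bibitem[BLU07]{BLU07} A. Bonfiglioli, E. Lanconelli and F. Uguzzoni, \emph{Stratified Lie groups and potential theory for their sub-Laplacians}, Springer, 2007.

\bibitem[CGN08]{CGN08} L. Capogna, N. Garofalo and D.-M. Nhieu, \emph{Mutual absolute continuity of harmonic and surface measures for H\"ormander type operators}, arXiv:0803.0784.

\bibitem[CK10]{CK10} J. Cheeger and B. Kleiner, \emph{Metric differentiation, monotonicity and maps to $L^1$}, Invent. Math. 182 (2010), 335--370.

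\bibitem[DGN03]{DGN03} D. Danielli, N. Garofalo and D.-M. Nhieu, \emph{Notions of convexity in Carnot groups}, Comm. Anal. Geom. 11 (2003), 263--341.

\bibitem[DFFP26]{DFFP26} L. D'Arca, L. Fanelli, V. Franceschi and D. Prandi, \emph{Unweighted Hardy inequalities on the Heisenberg group and in step-two Carnot groups}, arXiv:2603.04086.

\bibitem[FMT07]{FMT07} S. Filippas, V. Maz'ya and A. Tertikas, \emph{Critical Hardy--Sobolev inequalities}, J. Math. Pures Appl. 87 (2007), 37--56.

\bibitem[Fol75]{Fol75} G. B. Folland, \emph{Subelliptic estimates and function spaces on nilpotent Lie groups}, Ark. Mat. 13 (1975), 161--207.

\bibitem[FS82]{FS82} G. B. Folland and E. M. Stein, \emph{Hardy spaces on homogeneous groups}, Princeton University Press, 1982.

\bibitem[FP21]{FP21} V. Franceschi and D. Prandi, \emph{Hardy-type inequalities for the Carnot--Carath\'eodory distance in the Heisenberg group}, J. Geom. Anal. 31 (2021); arXiv:1903.08486.

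\bibitem[FL12]{FL12} R. L. Frank and M. Loss, \emph{Hardy--Sobolev--Maz'ya inequalities for arbitrary domains}, J. Math. Pures Appl. 97 (2012), 39--54.

\bibitem[GL90]{GL90} N. Garofalo and E. Lanconelli, \emph{Frequency functions on the Heisenberg group, the uncertainty principle and unique continuation}, Ann. Inst. Fourier 40 (1990), 313--356.

\bibitem[KLZ22]{KLZ22} A. Kijowski, Q. Liu and X. Zhou, \emph{Horizontally quasiconvex envelope in the Heisenberg group}, arXiv:2205.01993.

\bibitem[Lar16]{Lar16} S. Larson, \emph{Geometric Hardy inequalities for the sub-elliptic Laplacian on convex domains in the Heisenberg group}, Bull. Math. Sci. 6 (2016), 335--352.

\bibitem[LLL12]{LLL12} R. T. Lewis, J. Li and Y. Y. Li, \emph{A geometric characterization of a sharp Hardy inequality}, J. Funct. Anal. 262 (2012), 3159--3185.

\bibitem[LMS04]{LMS04} G. Lu, J. J. Manfredi and B. Stroffolini, \emph{Convex functions on the Heisenberg group}, Calc. Var. Partial Differential Equations 19 (2004), 1--22.

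\bibitem[MS97]{MS97} T. Matskewich and P. E. Sobolevskii, \emph{The best possible constant in generalized Hardy's inequality for convex domain in $\R^n$}, Nonlinear Anal. 28 (1997), 1601--1610.

\bibitem[Maz11]{Maz11} V. Maz'ya, \emph{Sobolev spaces}, 2nd ed., Springer, 2011.

\bibitem[MSC01]{MSC01} R. Monti and F. Serra Cassano, \emph{Surface measures in Carnot--Carath\'eodory spaces}, Calc. Var. Partial Differential Equations 13 (2001), 339--376.

\bibitem[Pa89]{Pa89} P. Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. 129 (1989), 1--60.

\bibitem[Rus18]{Rus18} B. Ruszkowski, \emph{Hardy inequalities for the Heisenberg Laplacian on convex bounded polytopes}, arXiv:1606.04252.

\bibitem[RSS20]{RSS20} M. Ruzhansky, B. Sabitbek and D. Suragan, \emph{Geometric Hardy and Hardy--Sobolev inequalities on Heisenberg groups}, Bull. Math. Sci. 10 (2020); arXiv:1811.07181.

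\end{thebibliography}

\end{document}
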